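\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\ball}{\mathbf{B}^{d}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\pos}{\operatorname{Pos}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\iprod}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\wnorm}[1]{\left\|#1\right\|_{1,\infty}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}

\title{The colorful Helly theorem for log-concave functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ivanov and Nasz\'odi proved a colorful Helly theorem for integrals of log-concave functions on $\R^d$ with $3d+1$ colors, and asked whether $2d+1$ colors are enough. We show that they are. If $\FF_1,\dots,\FF_{2d+1}$ are finite families of log-concave functions and the pointwise minimum of each family has integral at most one, then there are $f_i\in\FF_i$ such that
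\[
\int_{\R^d}\min\{f_1,\dots,f_{2d+1}\}\le (5d)^{3d/2}.
\]
The number of colors is optimal, and the bound is optimal up to the constant factor in the exponent.
\end{abstract}

\maketitle

\section{Introduction}

Two of the best known extensions of Helly's theorem are the colorful theorem of Lov\'asz (see \cite{Bar82}) and the volume theorem of B\'ar\'any, Katchalski and Pach \cite{BKP82}. The latter says that a finite family of convex sets in $\R^d$ whose intersection has volume one contains at most $2d$ members whose intersection has volume bounded in terms of $d$. Nasz\'odi \cite{Nas16} obtained the bound $d^{O(d)}$, Brazitikos \cite{Bra17} improved it to $(Cd)^{3d/2}$, and the optimal order $(Cd)^{d/2}$ was recently reached in \cite{BSS26}.

A common generalization of the two theorems was found by Dam\'asdi, F\"oldv\'ari and Nasz\'odi \cite{DFN21}, who used $3d$ colors. The optimal number of colors was obtained in the plane by B\'ar\'any, Miraftab and Theocharous \cite{BMT26}, and in all dimensions by Ivanov \cite{Iva26}:

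\begin{prp}\label{prp:sets}
Consider $2d$ finite non-empty families of convex sets in $\R^d$, each having intersection of volume at most one. Then one can pick one set from each family so that the intersection of the picked sets has volume at most $d^{O(d^2)}$.
\end{prp}

The same questions make sense for logarithmically concave functions. The intersection is replaced by the pointwise minimum, and the volume by the integral. Ivanov and Nasz\'odi \cite{IN22} proved the first theorem of this kind, in which $3d+2$ functions are selected, and they showed that at least $2d+1$ are needed. In \cite{IN24}, they selected $2d+1$ functions at the cost of a factor $e^{Cd^5}$ in the integral. Friedland \cite{Fri26} obtained the factor $(Cd)^{d/2}$ with $O(d)$ functions.

In the colorful setting, Theorem~3 of \cite{IN24} requires $3d+1$ colors and loses a factor $e^{Cd^6}$. The problem of reducing the number of colors to $2d+1$ is posed just before that theorem. Our main result solves this problem.

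\begin{thm}\label{thm:main}
Let $\FF_1,\dots,\FF_{2d+1}$ be finite non-empty families of log-concave functions on $\R^d$ such that $\int_{\R^d}\min\FF_i\le1$ for every $i$. Then there are $f_1\in\FF_1,\dots,f_{2d+1}\in\FF_{2d+1}$ with
\[
\int_{\R^d}\min\{f_1,\dots,f_{2d+1}\}\le(5d)^{3d/2}.
\]
\end{thm}

Equivalently, if the minimum of every colorful selection has integral at least one, then the minimum of some family has integral at least $(5d)^{-3d/2}$. The individual functions need not be integrable or semi-continuous.

No such statement holds with $2d$ colors. Indeed, let every color consist of the constant function $1$ and the functions $T\chi_H$, where $H$ runs over the $2d$ half-spaces defining a unit cube. The minimum of any $2d$ of these functions has integral at least $T$, and $T$ is arbitrary.

Also, the bound cannot be smaller than $(cd)^{d/2}$. To see this, let every color consist of the indicators of many half-spaces circumscribed about the unit ball. The intersection of any $2d+1$ of these half-spaces has volume at least $(2/\sqrt3)^d$ by \cite{BP90}. We do not determine the best exponent between $d/2$ and $3d/2$.

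We derive Theorem~\ref{thm:main} from a statement about level sets, valid for a wider class of functions. A function $f\colon\R^d\to[0,\infty)$ is called \emph{$(-1/d)$-concave} if $f^{-1/d}\colon\R^d\to(0,+\infty]$ is convex. Every log-concave function has this property. Put
\[
\wnorm{f}=\sup_{t>0}\ t\cdot\vol\{x\in\R^d: f(x)\ge t\}.
\]

\begin{thm}\label{thm:weak}
Let $\FF_1,\dots,\FF_{2d+1}$ be finite non-empty families of $(-1/d)$-concave functions on $\R^d$. Then there are $f_1\in\FF_1,\dots,f_{2d+1}\in\FF_{2d+1}$ with
\[
\wnorm{\min\{f_1,\dots,f_{2d+1}\}}\le C_d\,\max_{i}\wnorm{\min\FF_i},
\qquad
C_d=\left(\frac{d^d}{d!}\right)^{2}\frac{(d+2)^d}{\omega_d},
\]
where $\omega_d$ is the volume of the Euclidean unit ball.
\end{thm}

The proof has two parts. In Section~\ref{sec:john}, we use the John ellipsoid of a function, introduced in \cite{AGJV18}, to replace each color by affine minorants of the functions $f^{-1/d}$. Bounding a function by its tangents at the contact points is an idea from \cite{IN22}. The point of the exponent $-1/d$ is that a weighted average of these minorants vanishes identically, whatever the height and the location of the function are.

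In Section~\ref{sec:cones}, we select one minorant of each color. Here we build on the proof of Proposition~\ref{prp:sets} in \cite{Iva26}. We take from it an identity for colorful cones (Lemma~\ref{lem:constancy} below), the use of an additional coordinate for the constant terms, and the plan of keeping a basis from one group of colors and balancing it with the other group. In \cite{Iva26}, the coefficients of a positive representation are estimated by Cramer's rule and Hadamard's inequality, which gives $d^{O(d)}$ for a coefficient and $d^{O(d^2)}$ for the volume. We instead choose the balancing group by an extremal condition, and bound the average coefficients using an exchange identity and subadditivity (Lemma~\ref{lem:price}). This makes the coefficients polynomial in $d$.

\subsection{Notations}
We write $[n]=\{1,\dots,n\}$, and $\ball$ is the Euclidean unit ball of $\R^d$. The pointwise minimum of a finite family $\FF$ of functions is $\min\FF$. For a matrix $W$, the set of non-negative combinations of its columns is $\pos W$. We identify the affine function $\ell(x)=\iprod{a}{x}+b$ with the vector $(a,b)\in\R^{d+1}$, and we call $a$ its \emph{slope}.

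All random vectors below have finitely many outcomes, each of positive probability. A random vector is \emph{balanced} if its mean is zero. If a random vector $a$ takes the values $a^1,\dots,a^m$ with probabilities $p_1,\dots,p_m$, then its \emph{zonotope} is the Minkowski sum
\[
Z(a)=\sum_{r\in[m]}p_r\,[0,a^r].
\]

\section{Level sets and integrals}

For log-concave functions, the quantities appearing in our two theorems differ by a factor at most linear in the dimension. We recall the standard argument.

\begin{lem}\label{lem:weak_vs_strong}
Every log-concave function $f$ on $\R^d$ satisfies
\[
\wnorm{f}\le\int_{\R^d}f\le4d\,\wnorm{f}.
\]
\end{lem}

\begin{proof}
The left inequality is Markov's. For the right one, fix a point $x_0$ with $\alpha=f(x_0)>0$, and put $K_r=\{f\ge\alpha e^{-r}\}$. By definition, $\alpha e^{-r}\vol K_r\le\wnorm{f}$ for all $r$. For $r\ge d$, log-concavity gives $K_r-x_0\subset\frac rd(K_d-x_0)$. Hence,
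\[
\int_{\R^d}\min\{f,\alpha\}=\int_0^\infty\alpha e^{-r}\vol K_r\,dr
\le\wnorm{f}\left(d+e^d\int_d^\infty\left(\frac rd\right)^de^{-r}\,dr\right).
\]
The last factor is at most $d+e^dd!/d^d\le d+e\sqrt d\le4d$. It remains to let $\alpha$ tend to $\sup f$.
\end{proof}

\section{Balanced affine minorants}\label{sec:john}

We first work with smooth functions. The general case will follow by approximation.

\begin{dfn}
A function $\varphi\colon\R^d\to\R$ is \emph{regular} if it is convex, continuously differentiable, and satisfies $\varphi(x)\ge c\,(1+|x|^2)$ for some $c>0$ and all $x$.
\end{dfn}

\begin{lem}\label{lem:john}
Let $\varphi_1,\dots,\varphi_m$ be regular functions, and let $g=\min_{k\in[m]}\varphi_k^{-d}$. There is a balanced random affine function $\ell$ such that each value of $\ell$ is a minorant of one of $\varphi_1,\dots,\varphi_m$, and the slope $a$ of $\ell$ satisfies
\[
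\vol Z(a)\ge\frac{\omega_d}{d^d\,\wnorm{g}}.
\]
\end{lem}

\begin{proof}
Consider the following problem, in which $L$ is a $d\times d$ matrix, $z\in\R^d$ and $\tau>0$:
\begin{equation}\label{eq:john_problem}
\text{maximize}\quad\frac{\det L}{\tau^d}\quad\text{subject to}\quad
\varphi_k\le\tau\ \text{ on }\ z+L\ball\ \text{ for all }k\in[m].
\end{equation}
By regularity, on the feasible set $\tau$ is bounded away from zero, and $z+L\ball$ lies in a ball of radius $O(\sqrt\tau)$ about the origin. In particular, the objective is $O(\tau^{-d/2})$. Thus, the maximum is attained at some $(L,z,\tau)$, and it is positive. Since $g\ge\tau^{-d}$ on $z+L\ball$, we have
\begin{equation}\label{eq:john_value}
\omega_d\,\frac{\det L}{\tau^d}\le\wnorm{g}.
\end{equation}

Put $\psi_k(x)=\varphi_k(z+Lx)$. Then $(\id_d,0,\tau)$ solves problem \eqref{eq:john_problem} for $\psi_1,\dots,\psi_m$. Call $(k,u)$ a \emph{contact pair} if $|u|=1$ and $\psi_k(u)=\tau$. Such pairs exist, since otherwise $\tau$ could be decreased. For a contact pair, $u$ is a maximum point of $\psi_k$ on $\ball$, so
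\[
\nabla\psi_k(u)=\theta u\quad\text{for some }\theta=\theta(k,u)\ge0.
\]

We now use John's separation argument \cite{John}. We claim that the point $\left(\frac\tau d\id_d,0\right)$ belongs to the convex hull of the compact set of points $(\theta\,u\otimes u,\theta u)$ given by the contact pairs. Otherwise, there are a matrix $H$, a vector $h$ and a number $\sigma$ such that
\[
\iprod{\nabla\psi_k(u)}{Hu+h}<\sigma<\frac\tau d\tr H
\]
for all contact pairs. By the left inequality, compactness, and the continuity of the gradients, for small $t>0$ we have
\[
\psi_k\bigl(u+t(Hu+h)\bigr)\le\tau+t\sigma
\]
for all $k$ and all unit vectors $u$. By convexity, the triple $(\id_d+tH,\,th,\,\tau+t\sigma)$ is feasible. The logarithmic derivative of the objective at $t=0$ equals $\tr H-d\sigma/\tau>0$, a contradiction.

Thus, there is a random contact pair $(k,u)$ with
\begin{equation}\label{eq:decomposition}
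\E\,\theta\,u\otimes u=\frac\tau d\,\id_d
\qquad\text{and}\qquad
\E\,\theta u=0.
\end{equation}
Taking traces, we get $\E\,\theta=\tau$. Consider the tangent function of $\psi_k$ at $u$:
\[
\tilde\ell(x)=\tau+\theta\iprod{u}{x-u}=\iprod{\theta u}{x}+\tau-\theta.
\]
It is a minorant of $\psi_k$. Both its slope and its constant term have mean zero.

The volume of the zonotope is estimated as in \cite{Ball91}. Let $p_r$ be the probability of the outcome $(\theta_r,u_r)$. The determinant of $d$ unit vectors is at most one in absolute value. Hence, by the Cauchy--Binet formula and \eqref{eq:decomposition},
\[
\vol Z(\theta u)=\sum_{|S|=d}\left|\det(u_r)_{r\in S}\right|\prod_{r\in S}p_r\theta_r
\ge\sum_{|S|=d}\left|\det(u_r)_{r\in S}\right|^2\prod_{r\in S}p_r\theta_r
=\left(\frac\tau d\right)^d.
\]
Finally, put $\ell(x)=\tilde\ell\bigl(L^{-1}(x-z)\bigr)$. This random affine function is balanced and is a minorant of $\varphi_k$. The zonotope of its slope has volume at least $\tau^d/(d^d\det L)$, and the lemma follows from \eqref{eq:john_value}.
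\end{proof}

\section{Colorful cones}\label{sec:cones}

Throughout this section, $n=d+1$. Our aim is the following selection theorem.

\begin{thm}\label{thm:selection}
Let $w_i=(a_i,b_i)$, $i\in[2d+1]$, be independent balanced random vectors in $\R^d\times\R$. There are values $\bar w_i=(\bar a_i,\bar b_i)$ of these vectors, numbers $\lambda_i\ge0$, and a set $I\subset[2d+1]$ of size $d$ such that
\[
\sum_{i\in[2d+1]}\lambda_i\bar w_i=0,
\qquad
\sum_{i\in[2d+1]}\lambda_i\le d,
\qquad
\left|\det(\lambda_k\bar a_k)_{k\in I}\right|\ge\frac{\E\left|\det(a_k)_{k\in I}\right|}{(d+2)^d}.
\]
\end{thm}

\subsection{The covering identity}
For equal positive weights, the next lemma is Ivanov's lemma on balanced conic covering \cite[Section~4]{Iva26}. We need weights of both signs. His proof applies without change, and we include it for completeness.

\begin{lem}\label{lem:constancy}
Let $Y_1,\dots,Y_n$ be finite indexed sets in $\R^n$ whose elements carry real weights $p(y)$ with $\sum_{y\in Y_i}p(y)\,y=0$ for every $i\in[n]$. Then the sum
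\[
\sum_{y_1\in Y_1,\dots,y_n\in Y_n}p(y_1)\cdots p(y_n)\,\left|\det(y_1,\dots,y_n)\right|\,\ind{v\in\pos(y_1,\dots,y_n)}
\]
is the same for all $v$ that do not lie in the linear span of any $n-1$ vectors taken from distinct sets $Y_i$.
\end{lem}

\begin{proof}
Only bases contribute to the sum. Consider the finite arrangement of hyperplanes spanned by the facets of their cones. The sum is constant on each chamber. It suffices to show that it does not jump when $v$ crosses a hyperplane $H$ of the arrangement at a point $v_0$ lying on no other hyperplane of the arrangement. Let $\nu$ be a unit normal of $H$.

If $v_0$ is on the boundary of the cone of a basis, then it is in the relative interior of exactly one facet, and this facet spans $H$. Group these bases according to this indexed facet. A group is given by an index $j$ and vectors $y_i\in Y_i$, $i\ne j$, and it consists of their completions by all $y\in Y_j\setminus H$. Near $v_0$, the cone of such a completion coincides with the closed half-space bounded by $H$ that contains $y$.

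Let $s$ be the $(n-1)$-dimensional volume of the parallelotope spanned by $y_i$, $i\ne j$. The completion by $y$ has absolute determinant $s\,|\iprod{\nu}{y}|$. Therefore, the group contributes
\[
s\prod_{i\ne j}p(y_i)\sum_{y\in Y_j}p(y)\iprod{\nu}{y}=0
\]
to the jump.
\end{proof}

\subsection{The average coefficients}
In this subsection, $w_1,\dots,w_{2d+1}$ are independent balanced random vectors in $\R^n$ in \emph{general position}. By this we mean that any $n$ of them are linearly independent for every outcome.

Let $J\subset[2d+1]$ have size $n$, and let $W$ be the random matrix with columns $w_j$, $j\in J$. For $y\in\R^n$ and $j\in J$, let $W_j(y)$ be obtained from $W$ by replacing the column $w_j$ with $y$. We call $y$ \emph{$J$-generic} if $W_j(y)$ is non-singular for all $j\in J$ and all outcomes. The vectors that are not $J$-generic form a finite union of hyperplanes. All values of $w_k$ with $k\notin J$ are $J$-generic.

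By Lemma~\ref{lem:constancy}, the number
\begin{equation}\label{eq:V}
V(J)=\E\bigl[\,|\det W|\,\ind{v\in\pos W}\bigr]
\end{equation}
does not depend on the $J$-generic vector $v$. Taking $v$ inside one of the cones, we see that $V(J)>0$.

For a $J$-generic vector $y$ and $j\in J$, define
\[
K_j(y)=\E\bigl[\,|\det W_j(y)|\,\ind{-y\in\pos W}\bigr].
\]
If $-y=\sum_{j\in J}\lambda_jw_j$ with $\lambda_j\ge0$, then $|\det W_j(y)|=\lambda_j|\det W|$. Hence, by \eqref{eq:V}, the ratio $K_j(y)/V(J)$ is a weighted average of $\lambda_j$ over the outcomes whose cone contains $-y$, and the weights do not depend on $j$. Consequently, there are values $\bar w_j$ and numbers $\lambda_j\ge0$, $j\in J$, with
\begin{equation}\label{eq:average}
y+\sum_{j\in J}\lambda_j\bar w_j=0
\qquad\text{and}\qquad
\sum_{j\in J}\lambda_j\le\frac1{V(J)}\sum_{j\in J}K_j(y).
\end{equation}

\begin{lem}\label{lem:price}
Fix $j\in J$.
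\begin{enumerate}
\item\label{it:exchange} For every $k\notin J$, we have $\E\,K_j(w_k)=V\bigl((J\setminus\{j\})\cup\{k\}\bigr)$.
\item\label{it:subadditive} If $y=\sum_{r\in[m]}\alpha_ry_r$, where $\alpha_r\ge0$ and $y,y_1,\dots,y_m$ are $J$-generic, then
\[
K_j(y)\le\sum_{r\in[m]}\alpha_rK_j(y_r).
\]
\end{enumerate}
\end{lem}

\begin{proof}
For a $J$-generic vector $y$ and $v\in\R^n$, put
\[
G(y,v)=\E\bigl[\,|\det W_j(y)|\,\ind{v\in\pos W_j(y)}\bigr]\ge0.
\]
The vector $w_j$ does not enter this expectation.

Any $n$ of the $n+1$ vectors $y$ and $w_i$, $i\in J$, are linearly independent. So these vectors have a unique linear dependence up to a factor, and none of its coefficients is zero. Each of the conditions $-y\in\pos W$ and $-w_j\in\pos W_j(y)$ says that all the coefficients have the same sign. Thus, by independence,
\begin{equation}\label{eq:swap}
K_j(y)=\E\,G(y,-w_j).
\end{equation}

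Now let $y_0,\dots,y_m$ be $J$-generic, and let $p_0,\dots,p_m$ be real numbers with $\sum_rp_ry_r=0$. Apply Lemma~\ref{lem:constancy} to this weighted set and to the distributions of $w_i$, $i\in J\setminus\{j\}$. It shows that $\sum_rp_rG(y_r,v)$ is constant for $v$ outside a finite union of hyperplanes. Every value of $-w_j$ lies outside these hyperplanes, by the linear independence noted above. Together with \eqref{eq:swap}, this gives
\begin{equation}\label{eq:key}
\sum_rp_rK_j(y_r)=\sum_rp_rG(y_r,v)\qquad\text{for almost every }v\in\R^n.
\end{equation}

To get (\ref{it:exchange}), let $y_r$ be the values of $w_k$ and let $p_r$ be their probabilities. Then the right-hand side of \eqref{eq:key} is the expectation \eqref{eq:V} for the set $(J\setminus\{j\})\cup\{k\}$.

To get (\ref{it:subadditive}), take $y_0=y$, $p_0=-1$, and $p_r=\alpha_r$ for $r\in[m]$. The vector $y$ is a column of each of the non-singular matrices $W_j(y)$, so $-y$ belongs to none of the finitely many closed cones $\pos W_j(y)$. Hence, $G(y,v)=0$ for all $v$ in a neighborhood of $-y$. For such $v$, the right-hand side of \eqref{eq:key} is non-negative, which is the desired inequality.
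\end{proof}

\subsection{The extremal group of colors}

\begin{proof}[Proof of Theorem~\ref{thm:selection}]
Assume first that the vectors are in general position. Choose a set $J\subset[2d+1]$ of size $n=d+1$ with the largest $V(J)$, and let $I$ be its complement. Then $|I|=d$. For a $J$-generic vector $y$, put
\[
Q(y)=1+\frac1{V(J)}\sum_{j\in J}K_j(y).
\]
By Lemma~\ref{lem:price}(\ref{it:exchange}) and the choice of $J$, we have $\E\,Q(w_k)\le d+2$ for every $k\in I$. By independence, $\E\prod_{k\in I}Q(w_k)\le(d+2)^d$. Therefore, there are values $\bar w_k$, $k\in I$, such that
\begin{equation}\label{eq:basis}
\frac{\left|\det(\bar a_k)_{k\in I}\right|}{\prod_{k\in I}Q(\bar w_k)}\ge\frac{\E\left|\det(a_k)_{k\in I}\right|}{(d+2)^d}.
\end{equation}

Let $\lambda_k$, $k\in I$, be positive numbers, and put $y=\sum_{k\in I}\lambda_k\bar w_k$. If $y$ is $J$-generic, then \eqref{eq:average} and Lemma~\ref{lem:price}(\ref{it:subadditive}) provide values $\bar w_j$ and numbers $\lambda_j\ge0$, $j\in J$, with
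\begin{equation}\label{eq:completion}
\sum_{i\in[2d+1]}\lambda_i\bar w_i=0
\qquad\text{and}\qquad
\sum_{i\in[2d+1]}\lambda_i\le\sum_{k\in I}\lambda_kQ(\bar w_k).
\end{equation}
Since each $\bar w_k$ is $J$-generic, so is $y$ for a dense set of tuples $(\lambda_k)_{k\in I}$. There are finitely many outcomes, and \eqref{eq:completion} bounds the coefficients. By compactness, \eqref{eq:completion} can be achieved for every positive tuple. Take $\lambda_k=1/Q(\bar w_k)$. Then \eqref{eq:basis} and \eqref{eq:completion} give the three required properties.

In the general case, replace $w_i$ by $w_i+\varepsilon_iq_i$, where $q_i\in\R^n$ are fixed and $\varepsilon_i$ are uniform random signs, independent of each other and of all the vectors $w_j$. The new vectors are independent and balanced. For each outcome, the determinant of any $n$ of them is a non-zero polynomial in the coordinates of the $q_i$, since its part of top degree is the determinant of the corresponding $q_i$ up to sign. So general position holds for a sequence of tuples $(q_i)$ tending to zero.

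Apply the case already proved along this sequence. Pass to a subsequence on which the set $I$ and the selected outcomes are fixed and the coefficients $\lambda_i\in[0,d]$ converge. All three properties persist in the limit.
\end{proof}

\section{Helly-type inequalities}

\subsection{Regular functions}

\begin{lem}\label{lem:regular}
Theorem~\ref{thm:weak} holds if $f^{-1/d}$ is regular for every member $f$ of every family.
\end{lem}

\begin{proof}
Put $M=\max_i\wnorm{\min\FF_i}$. Apply Lemma~\ref{lem:john} to each family. We obtain balanced random affine functions $\ell_1,\dots,\ell_{2d+1}$, which we take to be independent. Their slopes satisfy $\vol Z(a_i)\ge\omega_d/(d^dM)$.

Let $\bar\ell_i$, $\lambda_i$ and $I$ be given by Theorem~\ref{thm:selection}, and let $\bar a_i$ be the slope of $\bar\ell_i$. For every $i$, choose $f_i\in\FF_i$ with $\bar\ell_i\le f_i^{-1/d}$.

The mixed volume of the segments $[0,v_1],\dots,[0,v_d]$ equals $|\det(v_1,\dots,v_d)|/d!$. By multilinearity, the mixed volume of the zonotopes $Z(a_k)$, $k\in I$, equals $\E\left|\det(a_k)_{k\in I}\right|/d!$. By the Alexandrov--Fenchel inequality, the mixed volume of $d$ convex bodies in $\R^d$ is at least the geometric mean of their volumes (see \cite[Chapter~7]{Sch14}). Hence,
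\begin{equation}\label{eq:det}
D:=\left|\det(\lambda_k\bar a_k)_{k\in I}\right|\ge\frac{d!\,\omega_d}{d^d\,(d+2)^d\,M}.
\end{equation}

Fix $t>0$, put $\tau=t^{-1/d}$, and let $x$ satisfy $\min_if_i(x)\ge t$. Then $\bar\ell_i(x)\le\tau$ for all $i$. Since $\sum_i\lambda_i\bar\ell_i$ vanishes identically, the non-negative numbers $\lambda_i\bigl(\tau-\bar\ell_i(x)\bigr)$ add up to $\tau\sum_i\lambda_i\le\tau d$. Thus, the affine map
\[
x\mapsto\Bigl(\lambda_k\bigl(\tau-\bar\ell_k(x)\bigr)\Bigr)_{k\in I}
\]
sends the level set $\{\min_if_i\ge t\}$ into the simplex $\{s\in[0,\infty)^I:\sum_ks_k\le\tau d\}$. This map multiplies volumes by $D$. By \eqref{eq:det},
\[
t\cdot\vol\Bigl\{\min_if_i\ge t\Bigr\}\le t\cdot\frac{(\tau d)^d}{d!\,D}=\frac{d^d}{d!\,D}\le C_dM.
\]
The selection does not depend on $t$, and the lemma follows.
\end{proof}

\subsection{Reduction to regular functions}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
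Put $M=\max_i\wnorm{\min\FF_i}$, and assume that it is finite.

First, replace every function $f$ by $\min\{f,R\}\,\chi_{R\ball}$. This preserves $(-1/d)$-concavity and does not increase $M$. If the theorem holds for the truncated families, then one of the finitely many selections works for a sequence $R\to\infty$. For a fixed $t>0$, the level sets of its truncated minimum increase to the level set of its original minimum. So this selection works for the original families.

We may therefore assume that all the functions are at most $R$ and vanish outside $R\ball$. We may also assume that none of them is identically zero, as otherwise there is nothing to prove. For each function $f$ and $\delta\in(0,1]$, consider the Moreau envelope of $\varphi=f^{-1/d}$:
\[
\varphi_\delta(x)=\inf_{y\in\R^d}\left(\varphi(y)+\frac{|x-y|^2}{\delta}\right),
\qquad
f_\delta=\varphi_\delta^{-d}.
\]
The function $\varphi_\delta$ is convex and continuously differentiable, and it increases to the lower semi-continuous hull of $\varphi$ as $\delta\downarrow0$ (see \cite[Theorems~1.25 and~2.26]{RW98}). This hull agrees with $\varphi$ almost everywhere. Moreover,
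\[
R^{-1/d}+\frac{\max\{|x|-R,0\}^2}{\delta}\le\varphi_\delta(x)\le\varphi(x).
\]
Hence, $\varphi_\delta$ is regular, $f_\delta\ge f$, and $f_\delta\to f$ in $L^1$ by dominated convergence.

Fix $i$, and put $g=\min\FF_i$ and $g_\delta=\min\{f_\delta:f\in\FF_i\}$. Then $g_\delta\ge g$ and $g_\delta\to g$ in $L^1$. For $\eta\in(0,1)$, the set $\{g_\delta\ge t\}$ is covered by $\{g\ge(1-\eta)t\}$ and $\{g_\delta-g\ge\eta t\}$. Thus,
\[
\wnorm{g_\delta}\le\frac{\wnorm{g}}{1-\eta}+\frac1\eta\int_{\R^d}(g_\delta-g),
\]
and so $\limsup_{\delta\to0}\wnorm{g_\delta}\le M$.

Apply Lemma~\ref{lem:regular} to the families $\{f_\delta:f\in\FF_i\}$. One selection is obtained for a sequence $\delta\to0$. Since $f\le f_\delta$, this selection satisfies the required inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A minimum of log-concave functions is log-concave. By Theorem~\ref{thm:weak} and Lemma~\ref{lem:weak_vs_strong}, there is a selection whose minimum has integral at most $4d\,C_d$. We have $d!\ge\sqrt{2\pi d}\,(d/e)^d$ and $d+2\le3d$. Also, $\omega_d\ge(2/\sqrt d)^d$, because $\ball$ contains a cube with side $2/\sqrt d$. Therefore,
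\[
4d\,C_d\le4d\cdot\frac{e^{2d}}{2\pi d}\cdot(3d)^d\left(\frac{\sqrt d}{2}\right)^d
\le\left(\frac{3e^2}{2}\right)^dd^{3d/2}\le(5d)^{3d/2},
\]
where the last step uses $3e^2/2<11.1<5^{3/2}$.
\end{proof}

\section{Discussions}

Theorem~\ref{thm:main} determines the number of colors, but two quantitative questions remain.
\begin{enumerate}
\item Does Theorem~\ref{thm:main} hold with the bound $(Cd)^{d/2}$? The only obstacle in our proof is the factor $(d+2)^d$ in Theorem~\ref{thm:selection}. It appears because each of the $d$ basis vectors is charged separately to each of the $d+1$ balancing colors, so no cancellation between the basis vectors is used.

\item The proof of Theorem~\ref{thm:selection} maximizes $V(J)$ over exponentially many sets and then uses an averaging argument. Can a selection with the bound $d^{O(d)}$ be found in polynomial time when all the functions are exponentials of affine functions?
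\end{enumerate}

\end{document}
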